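# Greying and Revival of the Dark Soliton: the Anomalous Mode beyond the Bogoliubov Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton in a harmonically trapped one dimensional Bose gas is followed in the full $N$-body Schrödinger equation, starting from a perfect condensate. We take the Thomas-Fermi limit with $g^2/N$ of order one, where $g$ is the Gross-Pitaevskii nonlinearity. We prove that near the trap center the one-body density matrix tends to a Gaussian average over positions of a black soliton. In healing lengths the variance is $(g^2/8\sqrt2N)\sin^2(\omega_xt/\sqrt2)$. The notch therefore fills faster than in the theory truncated to the anomalous mode. However far it has filled, it is black again at every multiple of $\sqrt2\pi/\omega_x$.

## I. Introduction

Dark solitons imprinted on atomic condensates lose their contrast with time [1]. One cause operates even at zero temperature. A trapped soliton has an anomalous mode at $1/\sqrt2$ times the trap frequency $\omega_x$ [2], and atoms depleted into this mode sit in the notch.

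Dziarmaga and Sacha [3] truncated the Bogoliubov theory to this mode and represented a perfect condensate by the state of minimal depletion. They found a number of depleted atoms growing as $g\sin^2(\omega_xt/\sqrt2)$. Their calculation stops when the density in the notch approaches that of the condensate. They left the later stage open, and expected nonlinear dephasing to rule out revivals.

Greying was subsequently interpreted as an average over soliton positions [4], and depletion during phase imprinting was studied in Ref. [5]. The closest precedent for our result is Ref. [6]. It obtains a spreading Gaussian position in a box by quantizing collective coordinates in a quadratic effective Hamiltonian. Truncated Wigner [7] and many-body [8] simulations support this picture. There are also Bethe ansatz studies without a trap [9] and a semiclassical quantization with a trap [10]. Rigorous derivations of Bogoliubov dynamics in large volumes, such as Ref. [11], concern fluctuations around a single condensate. We know of no controlled solution for a trapped soliton after its notch has filled.

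In this paper we give such a solution, with all modes and all their interactions retained. The difficulty is that the initial energy in phonons far exceeds the energy of the soliton's motion. We therefore use soliton coordinates that are insensitive to phonons. They come from the Zakharov-Shabat problem [12], in the real variables used by Holmer and Zhang [13] for the classical equation without a trap.

Section II states the result and Section III proves an energy bound. Sections IV–VI construct the soliton coordinates, quantize them and find their equations of motion. Section VII controls the cutoffs, and Section VIII identifies the anomalous mode. Sections IX and X treat the initial state and the sound waves. Section XI completes the proof, and Section XII discusses it.

## II. The dark soliton

In oscillator units the Hamiltonian is

$$H_N=\frac12\sum_j(-\partial_j^2+x_j^2)+\frac gN\sum_{j<k}\delta(x_j-x_k).\tag{1}$$

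Put $\mu=\frac12(3g/2)^{2/3}$. The healing length is $l_0=\mu^{-1/2}$ and the peak density is $n_0=N\mu/g$. In the initial state $\Psi_0$ all atoms occupy the real odd orbital of lowest Gross-Pitaevskii energy. Let $n(x,x';t)$ be the exact one-body density matrix, of trace $N$.

**Theorem.** *Let $N\to\infty$ with $g^2/N$ in a compact subset of $(0,\infty)$. Uniformly for bounded $x,x',t$,*

$$\frac{n(l_0x,l_0x';t)}{n_0}-\mathbb E\big[\tanh(x-Q_t)\tanh(x'-Q_t)\big]\to0,\tag{2}$$

*where $Q_t$ is a centered Gaussian variable of variance*

$$\Sigma^2(t)=\frac{g^2}{8\sqrt2\,N}\sin^2\frac t{\sqrt2}.\tag{3}$$

From now on lengths are in units of $l_0$. Define

$$\epsilon=\frac1\mu,\qquad h=\frac{gl_0}N=\frac{3g^2}{4\sqrt2N}\,\epsilon^2,\qquad\text{so that}\quad hN=\frac{4\sqrt2}{3\epsilon}.\tag{4}$$

We normalize the field by $[\psi(x),\psi^\dagger(x')]=h\delta(x-x')$, and write $|O|^2=O^\dagger O$ and $\rho=|\psi|^2$. Let $V=\epsilon^2x^2/2$ and $\rho_0=(1-V)_+$. Up to a phase, the evolution is $\mathsf U_t=e^{-itH/\epsilon h}$ with

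$$H=\int e\,dx-\frac43,\qquad e=\frac12|\psi'|^2+(V-1)_+\rho+\frac12:\!(\rho-\rho_0)^2\!:.\tag{5}$$

We abbreviate $T_a=\tanh(x-a)$ and $S_a=1-T_a^2$. The energy norm is $\|\Phi\|_+^2=\langle\Phi,(H+3)\Phi\rangle$, and $\|\cdot\|_-$ is its dual. An order estimate for an operator refers to its matrix elements between vectors of unit energy norm, unless the operator norm is specified.

Fix a small $\gamma>0$ and an even integer $B\simeq\epsilon^{-\gamma}$. The auxiliary scales are

$$\Lambda=\ln(1/\epsilon),\qquad \ell=B^6,\qquad K=\epsilon^{-100},\qquad s=\tfrac12-\tfrac\gamma{100}.$$

The symbol $\tilde O(\epsilon^p)$ means $O(\epsilon^pB^k)$ with $k$ independent of $\gamma$. We take $\gamma$ so small that the positive powers of $\epsilon$ below outweigh these factors. Constants $c,C$ may depend on $\gamma$ and on the time interval. *Negligible* means $O(\epsilon^{10})$.

## III. The energy bound

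We use Neumann cells, as is usual for Bose gases [14]. Let $\Phi$ be a normalized state of $n$ bosons on $[0,1]$. Put $E=\sum_j\|\partial_j\Phi\|^2$ and

$$A_j=\frac1n\sum_{k\ne j}(1_{x_k<x_j}-x_j).$$

Since $A_j$ vanishes at $x_j=0,1$, expanding $\sum_j\|(\partial_j-A_j)\Phi\|^2\ge0$ gives

$$E+\frac1n\Big\langle\sum_{j\ne k}\delta(x_j-x_k)\Big\rangle\ge n-1-\sum_j\|A_j\Phi\|^2.$$

At fixed $x_j$, each summand of $A_j$ is a function $a(x_k)$ of mean zero with $|a|\le1$. Thus $a=ap^\perp+p^\perp ap$, where $p$ projects on constants. The vectors $\sum_k(ap^\perp)_k\Phi$ and $\sum_k(pap^\perp)_k\Phi$ have norm at most $\sqrt{nE}/\pi$. The commutator of $\sum_k(pap^\perp)_k$ with its adjoint is at most $n$. Hence $\sum_j\|A_j\Phi\|^2\le(2\sqrt E/\pi+1)^2\le E+2$, and

$$2E+\frac1n\Big\langle\sum_{j\ne k}\delta(x_j-x_k)\Big\rangle\ge n-3.\tag{6}$$

Now take a cell $I$ of length $d$, with $h\ll d\le1$, and denote cell averages by a bar. At fixed $\bar\rho$, divide $I$ into $\lceil\bar\rho\rceil$ equal parts and apply Eq. (6) in each. This gives

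$$\int_I\big(2d^2|\psi'|^2+:\!\rho^2\!:\big)\ge d\bar\rho^2-3h\bar\rho(1+\bar\rho).$$

For a Lipschitz function $W$, integration by parts gives $\int_I(W-\bar W)\rho\le d^2\int_I(|\psi'|^2+\|W'\|_\infty^2\rho)$. If $|W|\le2$, then also $\bar\rho^2\le4\bar\rho+4(\bar\rho-\bar W)^2$. Therefore

$$\int_I\Big[2d^2|\psi'|^2+\frac12:\!(\rho-W)^2\!:\Big]\ge\frac14\int_I(\bar\rho-\bar W)^2-C\Big(\frac hd+d^2\|W'\|^2_\infty\Big)\int_I\rho.\tag{7}$$

Choose cells symmetrically, with $d\simeq\epsilon^{2/3}$ in $|x|\le6\ell$ and $d\simeq1/\Lambda$ elsewhere. Taking $W=\rho_0$ shows that the *outer energy* satisfies

$$\mathcal E:=\int_{|x|>\ell/2}e+C\epsilon\Lambda\ \ge\ \epsilon+c\int_{|x|>\ell/2}\big[|\psi'|^2+(\bar\rho-\bar\rho_0)^2+(V-1)_+\rho\big].\tag{8}$$

Likewise $H+3\ge1$, and $C(H+3)$ dominates both $\mathcal E$ and the last integral taken over the whole line. We write $\mathcal E(\Phi)=\langle\Phi,\mathcal E\Phi\rangle$.

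In the inner region we expand around a soliton at $|a|\le\ell/4$, as in classical stability theory [15]. Take $W=\rho_0-S_a$ in Eq. (7). Since $\int(S_a-S_a^2/2)=4/3$,

$$\int_{|x|<\ell/2}e\ge\frac43+\int_{|x|<\ell/2}\Big(\frac12|\psi'|^2-S_a\rho\Big)-C\epsilon(H+3).$$

Legendre polynomials in $T_a$ diagonalize $\int|f'|^2$ relative to $\int S_a|f|^2$, with eigenvalues $m(m+1)$. With $f_\perp=f-\frac32\langle S_aT_a,f\rangle T_a$ this yields

$$\int\Big(\frac12|f'|^2-S_a|f|^2\Big)+|\langle S_a,f\rangle|^2\ge\frac27\int\big(|f_\perp'|^2+S_a|f_\perp|^2\big).$$

Apply this to functions continued by constants outside $|x|<\ell/2$, at an exponentially small cost. Together with Eq. (8) we get

$$\mathcal E+\int_{-6\ell}^{6\ell}\big(|\psi_\perp'|^2+S_a|\psi_\perp|^2\big)\le C_1H+C|\langle S_a,\psi\rangle|^2+C\epsilon\Lambda,\tag{9}$$

where $C_1$ is positive and bounded. The same bound holds for classical fields.

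## IV. Velocity and position of the soliton

Let $\zeta(x)=\zeta_0(x/\ell)$ be smooth and even, equal to 1 for $|x|\le4\ell$ and to 0 for $|x|\ge6\ell$. We require $\zeta(x)^2+\zeta(x-10\ell)^2=1$ on the *seam* $4\ell\le x\le6\ell$. The map

$$(\mathsf Af)(x)=\sum_n(-1)^n(\zeta f)(x+10\ell n)$$

folds the center of the cloud into an antiperiodic function. Its adjoint $u\mapsto\zeta u$ is an isometry. Let $P$ and $P_3$ project antiperiodic functions on wave numbers $|k|\le K$ and $|k|\le3K$.

Vacuum noise is large in $L^2$, so we measure fields in the Sobolev space $H^{-s}$. There $\|P\delta_x\|$ and $\|P_3\delta_x\|$ are $O(B)$. Consider the tube of fields $u$ within $\epsilon^{1/3}$ of the kinks $e^{i\theta}\mathsf AT_a$, $|a|\le\ell/4$. Call a functional *regular* if it is analytic in $(u,u^*)$ and $\tilde O(1)$ on complex balls of radius $B^{-C}$ about these fields. By Cauchy's estimates, each derivative costs a fixed power of $B$.

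Put $\alpha_a=\frac32\langle S_aT_a,\zeta u\rangle$. Define the position $q$ by $\operatorname{Re}(\alpha_q^*\langle S_q,\zeta u\rangle)=0$, and the phase by $\theta=\arg\alpha_q$. Fix a smooth even $\eta\ge0$ of integral 1, supported in $(-1,1)$. We measure radiation by $R=R_q$, where

$$R_a=\|(u-\alpha_a\mathsf AT_a)'\|_{H^{-1-s}}^2+\sum_{\ell/2<|n|<3\ell}\big(|\eta*u(n)|^2-1\big)^2.\tag{10}$$

The velocity $v$ and the real functions $\vartheta,U$ on $[-3\ell,3\ell]$ are defined by

$$u=e^{i\vartheta}\big[U+i(v-\vartheta'/2)\big],\qquad\vartheta(\pm3\ell)=\theta.\tag{11}$$

These are the variables of Ref. [13], placed on a finite interval. They solve $\vartheta'=2v-2\operatorname{Im}(e^{-i\vartheta}u)$.

At a kink the linearization is $(v,\vartheta)\mapsto\vartheta'-2T_a\vartheta-2v$. The integrating factor $S_a$ shows that it is an isomorphism from $\mathbb R\times H_0^{1-s}$ onto $H^{-s}$. For $s<1/2$ the space $H^{1-s}$ is an algebra that acts on $H^{-s}$. The implicit function theorem therefore makes $q,R,v,\vartheta,U$ regular.

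The *core* is the part of the tube where

$$|q|\le CB^4,\qquad|v|\le C\sqrt\epsilon,\qquad R\le C\epsilon B^4.\tag{12}$$

Antiperiodic functions have $|k|\ge\pi/10\ell$. Hence $w=e^{-i\theta}u-\mathsf AT_q=\tilde O(\sqrt\epsilon)$ in the core.

Let $\varpi=\exp(-2\int_q^xU)$, which is comparable to $S_q$. A variation of Eq. (11) obeys

$$(\varpi\,\delta\vartheta)'=2\varpi\big[\delta v-\operatorname{Im}(e^{-i\vartheta}\delta u)\big].\tag{13}$$

Integration shows that the gradient of $v$ is bounded in $H^s$, uniformly in $\epsilon$, and exponentially small for $|x|>\ell/2$. At a kink, $dv(w)=\frac12\int S_a\operatorname{Im}w$. Here and below we omit terms $O(K^Ce^{-c\ell})$. In particular, in the core,

$$dv(-iPVu)=-\tfrac12\epsilon^2q+\tilde O(\epsilon^{5/2}),\tag{14}$$

where $V$ is continued periodically from $|x|\le5\ell$.

Next let $u=Pu$ and consider the untrapped vector field $X=\frac i2u''-i|u|^2u$. Put $\nu=v+\vartheta'/2$. Substitution in Eq. (11) shows that $\dot u=X$ is produced by

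$$\dot v=0,\qquad\dot\vartheta=-U'-|u|^2-\tfrac12\vartheta'^2,\qquad\dot U=-(\nu U)'+\tfrac12\nu''.\tag{15}$$

This violates the boundary conditions by $O(K^C)$. By Eq. (13), restoring them has an exponentially small effect on $\dot v$ and on the region $|x|\le5\ell/2$. In that region $\dot\varpi=-(\nu\varpi)'+\text{const}\cdot\varpi$, the transport law of Ref. [13].

We read a second position from the tails of $\varpi$:

$$z=\frac1{4\ell}\int_\ell^{2\ell}\ln\frac{I_+(x)}{I_-(-x)}\,dx,\qquad I_\pm(x)=\int\eta(r)e^{\pm2r}\varpi(x+r)\,dr.$$

It is regular and equals $a$ at a kink, so $z=q+\tilde O(\sqrt\epsilon)$ in the core. Let $\sigma$ be the odd function with $\sigma'=\eta*1_{\ell<|x|<2\ell}/2\ell$, which tends to $\pm\frac12$. With $\tilde u=u-\eta*u$, define the mean current

$$j(u)=\int\sigma'\operatorname{Im}(u^*u'-\tilde u^*\tilde u').$$

This quadratic form has a smooth kernel. We claim that in the core

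$$dv(X)=0,\qquad dz(X)=v+\tfrac12j+\Gamma,\qquad|\Gamma|\le C(v^2+\epsilon B^{-2}),\tag{16}$$

where $\Gamma$ is regular and vanishes to second order at the kinks.

Indeed, $\Gamma$ is an average over $\ell<|x|<2\ell$ of local terms. For $x>0$ the term is

$$\Gamma_x=\frac1{2I_+(x)}\int(\eta e^{2r})'\,(\nu\varpi)(x+r)\,dr-v-\frac12\,\eta*\operatorname{Im}(u^*u'-\tilde u^*\tilde u')(x).$$

It is a fixed analytic function of $v$ and of $\vartheta',U\in H^{-s}(x-2,x+2)$. At $(v,\vartheta',U)=(0,0,1)$ the first term linearizes to $v+\frac12\eta*(\vartheta'-\vartheta''/2)$. The current linearizes to $\vartheta'-\vartheta''/2$. Thus $\Gamma_x$ has no constant or linear part, and the case $x<0$ follows by reflection.

Up to $\tilde O(\epsilon)$, we have $U-T_q=\operatorname{Re}w$ and $T_q(\vartheta-\theta)-\vartheta'/2=\operatorname{Im}w-v$. Where $T_q=\pm1$, the second relation bounds $\vartheta'$ in $H^{-s}$ by $w'$ in $H^{-1-s}$. The two terms of Eq. (10) together bound $\operatorname{Re}w$ in $H^{-s}$ there. So the squared norms of $\vartheta'$ and $U\mp1$ on the averaging region are $O(\epsilon B^4)$. Division by $\ell$ proves Eq. (16).

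We need one more fact. For $|c_1|,|c_2|\le1$, in the core,

$$d^2v\big(c_1P\delta_x,\,c_2(P_3-P)\delta_x\big)=\tilde O(\sqrt\epsilon).\tag{17}$$

By regularity it suffices to check this at a kink. There the quadratic part of $v$ is $-\frac12\int(\operatorname{Re}w)\,L(\operatorname{Im}w)$, where $(Lf)'=S_a(\langle S_a,f\rangle-2f)$ and $Lf$ decays. The Fourier matrix elements of $L$ are $\tilde O(1)(1+|k|)^{-1}(1+|k-k'|)^{-3}$. Their sum over pairs on opposite sides of the cutoff is $\tilde O(1/K)$.

## V. Quantization of the soliton coordinates

Let $\hat u=P\mathsf A\psi=\sum_k\hat u_ke_k$, with normalized plane waves $e_k$. Since $\mathsf A^\dagger$ is an isometry, $[\hat u_k,\hat u_{k'}^\dagger]=h\delta_{kk'}$. These finitely many modes serve only to build observables. The dynamics is not truncated.

Expansion in their coherent states is an isometry $\mathcal W$ into square integrable functions of $u$, with values in the Fock space of the other modes. The Husimi measure is $d\mu_\Phi=\|\mathcal W\Phi(u)\|^2du$. The anti-normally ordered operator $\hat F=\mathcal W^\dagger F\mathcal W$ obeys $\|\hat F\Phi\|^2\le\int|F|^2d\mu_\Phi$. With $D=\sum_ke_k^*(x)\,\partial/\partial u_k$,

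$$\hat u(x)\hat F=\widehat{u(x)F},\qquad[\psi(x),\hat F]=h\zeta(x)\widehat{D^*F}.$$

The projector $\mathsf P=\mathcal W\mathcal W^\dagger$ satisfies, for a function $F$ and sets $\Omega,\Omega'$,

$$\|(1-\mathsf P)F\mathcal W\Phi\|^2\le Ch\int|\nabla F|^2d\mu_\Phi,\qquad\|1_\Omega\mathsf P1_{\Omega'}\|\le Ce^{-c\,\mathrm{dist}(\Omega,\Omega')/\sqrt h}.\tag{18}$$

Gradients and distances here are in $L^2$, and the constants do not depend on the number of modes.

To see this, note that $\mathsf P$ projects on the kernel of $\mathsf d=\partial_u+u^*/2h$, and $\mathsf d^\dagger\mathsf d$ has gap $1/h$. This gives the first bound. The second is the Combes-Thomas argument [16]. Conjugation by $e^f$ with $|\nabla f|\le c/\sqrt h$ is a small form perturbation of $h\mathsf d^\dagger\mathsf d$, so its Riesz projector at zero stays bounded.

Equation (18) implies *locality*. A product $\hat G\hat G'$ of polynomially bounded symbols is $O(\epsilon^\infty)$ if their supports are $\epsilon^{3/4}$ apart. Commuting field operators through a symbol only differentiates it. Hence the same holds with our field polynomials inserted between the factors.

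Let $\mathcal S$ consist of the symbols $F=f(v/\epsilon B^2,u)$ supported in the core with

$$\|\partial_1^jd_u^kf\|\le C_{jk}(B^C\epsilon^{-1/2})^k,$$

where $u$-derivatives are taken in $H^{-s}$. For $\Delta=\sum_k\partial_{u_k}\partial_{u_k^*}$ we have $|(h\Delta)^jF|\le C_jB^{-4j}$. Indeed, a pair of derivatives that produces two first derivatives of $v$ contributes $h|\nabla v|^2/\epsilon^2B^4$. Any other pair contributes $\tilde O(\sqrt\epsilon)$, because $\sum_k\|e_k\|^2_{H^{-s}}=\tilde O(1)$.

We can therefore approximate symmetric ordering by

$$\operatorname{Op}F=\sum_{j=0}^m\frac1{j!}\,\widehat{(-h\Delta/2)^jF}.$$

On $\mathcal S$ it differs from $\hat F$ by $O(B^{-4})$ in operator norm. Let $G$ be a derivative of a symbol in $\mathcal S$, multiplied by at most two fields. The Leibniz rule gives

$$\operatorname{Op}(uG)=\operatorname{Op}(G)\hat u+\tfrac h2\operatorname{Op}(D^*G),\qquad\operatorname{Op}(u^*G)=\hat u^\dagger\operatorname{Op}(G)+\tfrac h2\operatorname{Op}(DG).\tag{19}$$

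The errors are $O(K^CB^{-4m})$. We fix $m$ so that they are negligible.

For the fields themselves, with norms taken also in $x$,

$$\|\hat u\Phi\|_{H^1}\le C\sqrt\ell\,\|\Phi\|_+,\qquad\|\hat u^2\Phi\|_{L^2}=\tilde O(\epsilon^{-1/4})\|\Phi\|_+.\tag{20}$$

The first bound follows from Section III. For the second, on $[-6\ell,6\ell]^2$ the function $\psi(x)\psi(x')\Phi$ has $L^2$ norm at most $C\ell\|\Phi\|_+$ and $H^1$ norm at most $C\sqrt{hN}\|\Phi\|_+$. The trace inequality then gives the claim. The same bounds hold for $\psi$ on $|x|\le6\ell$. The same argument shows that on $|x|\le4\ell$ replacing $\psi$ by $\hat u$ changes these vectors negligibly in $L^2$.

Cauchy-Schwarz and the Sobolev inequality give, for vector valued functions $\Phi_x,\Phi_x'$,

$$\Big|\int\langle\Phi'_x,\hat G_x\Phi_x\rangle dx\Big|\le C\sup_u\|G_\cdot(u)\|_{L^2}\,\|\Phi'\|_{L^2}\|\Phi\|_{H^1}.\tag{21}$$

If $\Phi_x$ is independent of $x$, the last factor is just its norm. Since $\int\rho=hN$, this implies the operator norm bound

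$$\Big\|\Big[\int f\rho,\operatorname{Op}F\Big]\Big\|=\tilde O(\sqrt\epsilon)\|f\|_\infty,\qquad F\in\mathcal S.\tag{22}$$

## VI. Equations of motion

A *cutoff* is a bounded smooth function $F(v,z,q,R)$ supported in the core, varying on scales no shorter than $\epsilon B^2,\ 1,\ \sqrt\epsilon,\ \epsilon B^4$ in its four arguments. It belongs to $\mathcal S$. It is gauge invariant, so $\operatorname{Op}F$ conserves $N$. Subscripts on $F$ in this section denote partial derivatives. We show that

$$\frac ih[H,\operatorname{Op}F]=\operatorname{Op}\Big[-\frac{\epsilon^2}2qF_v+\Big(v+\frac j2+\Gamma\Big)F_z\Big]+\mathcal R+O(\epsilon B^{-3}).\tag{23}$$

Here $\mathcal R=\tilde O(\epsilon^{-3/4})$ involves only symbols supported in $\operatorname{supp}F_q\cup\operatorname{supp}F_R$. In particular,

$$[H,\operatorname{Op}F]=\tilde O(\epsilon^{5/4}).\tag{24}$$

Take $F$ real. The left side of Eq. (23) is exactly

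$$i\int\Big[\zeta\big(-\tfrac12\psi''+V\psi\big)^\dagger\operatorname{Op}(D^*F)+\zeta\psi^{\dagger2}\operatorname{Op}(D^*F)\psi+\tfrac h2\zeta^2\psi^{\dagger2}\operatorname{Op}(D^{*2}F)\Big]+\text{h.c.}$$

Replace it by the same expression on one period, with $\zeta=1$ and $\psi=\hat u$. Up to negligible terms, the difference consists of integrals over the seam containing at most one spatial derivative of $\psi$.

For $x$ in the seam, $P\delta_x$ is $\tilde O(K^{-s})$ in $H^{-s}(-3\ell,3\ell)$. So terms where $D$ or $D^*$ falls on $v$, $z$ or $q$ are negligible. The other terms contain $F_R$ or its derivatives. They are $\tilde O(\epsilon^{-3/4})$ by Eqs. (20) and (21), and go into $\mathcal R$.

Let $p=\sum_k|e_k|^2$, a constant. Three applications of Eq. (19) give

$$\operatorname{Op}\big[(|u|^2-hp)u^*G\big]=\hat u^{\dagger2}\operatorname{Op}(G)\hat u+\tfrac h2\hat u^{\dagger2}\operatorname{Op}(D^*G)+h\hat u^\dagger\operatorname{Op}(DG)\hat u+\dots\tag{25}$$

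The dots stand for terms with $h^2$, two derivatives of $G$ and one field, and a term with $h^3$ and three derivatives.

Set $G=D^*F$. The first two terms are those of the commutator, and the third cancels against its Hermitian conjugate. Since $H^s\subset L^6$, third derivatives of $F$ have $L^2$ norm $O(\epsilon^{-3}B^{-6})$. The dots are therefore $O(h^2\epsilon^{-3}B^{-6}\sqrt\ell)=O(\epsilon B^{-3})$. The one-body terms are quantized exactly, because $\Delta$ is unitarily invariant. The constant $p$ drops out by gauge invariance. What remains is

$$\operatorname{Op}\big[dF(PX-iPVu)\big].$$

First consider $F_qdq+F_RdR$. The functionals $dq(iu'')$ and $dR(iu'')$ are regular. This is because the free flow preserves $\|u'\|_{H^{-1-s}}$, and all other occurrences of $u$ are paired with smooth functions. Also $dR$ vanishes at the kinks. For the cubic term we use Eqs. (25), (20) and (21). The total is $\tilde O(\epsilon^{-3/4})$ and goes into $\mathcal R$.

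For $F_vdv+F_zdz$ write $PX=X+i(P_3-P)|u|^2u$. Equations (14) and (16) give the main term of Eq. (23), up to $\tilde O(\epsilon^{3/2})$. To the projection term apply Eq. (25) with

$$G=(P_3-P)\Big(F_v\frac{\delta v}{\delta u^*}+F_z\frac{\delta z}{\delta u^*}\Big).$$

The constant $p$ drops out because $\int u^*G=0$. Terms in which the projected gradient is not differentiated are negligible, since the gradients lie in $H^s$. By Eq. (17), the other terms of order $h$ are $\tilde O(h\,\epsilon^{-1}\epsilon^{1/2}\epsilon^{-1/4})=\tilde O(\epsilon^{5/4})$. The dots are $\tilde O(\epsilon^2)$. This proves Eq. (23).

## VII. States close to the soliton energy

The current $j$ in Eq. (23) expresses advection of the soliton by the gas. The displacement of the gas and its rate of change are

$$Y=\int\sigma\rho,\qquad J=\frac ih[H,Y]=\int\sigma'\operatorname{Im}\psi^\dagger\psi'.$$

Cauchy-Schwarz, Eq. (8) and $hN=O(1/\epsilon)$ give

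$$\epsilon(Y^2+|Y|)\le C\mathcal E,\qquad\|J\Phi\|\le C\epsilon^{-1/2}\|\Phi\|_+.\tag{26}$$

For real $\kappa\in C_c^\infty(-1,1)$ put $\kappa_y=\sqrt\Lambda\,\kappa(\Lambda(Y-y))$. It is a function of the atomic positions, so

$$\frac ih[H,\kappa_y]=-J\,\partial_y\kappa_y+\frac{ih}2\Big(\int\sigma'^2\rho\Big)\partial_y^2\kappa_y.\tag{27}$$

Let $\Pi$ project on $|H|\le\epsilon B^3$. We prove two estimates for any cutoff $F$. The first is

$$\mathcal E(\operatorname{Op}F\,\Psi)\le C\|\Psi\|\big(\epsilon\Lambda\|\Psi\|+\|H\Psi\|\big).\tag{28}$$

The second applies if $R\ge c\epsilon B^4$ on the support of $F$, or if $|y|\ge B^4$. It says that

$$\|\operatorname{Op}F\,\kappa_y\Pi\Psi\|_+=O(\epsilon^\infty)\|\Psi\|.\tag{29}$$

We begin by showing that $\int R_a\,d\mu_\Phi$ is bounded by $C$ times the expectation of the left side of Eq. (9), plus $C\epsilon\|\Phi\|_+^2$. Reordering the operators in Eq. (10) costs $\tilde O(h)$. The first term of Eq. (10) is then bounded by Poincaré's inequality, since $|\zeta'|\le C/\ell$.

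For the second term write $|\eta*\psi(n)|^2=\eta*\rho(n)-N_n$, where

$$N_n=\int\eta(x-n)\,|\psi(x)-\eta*\psi(n)|^2dx.$$

This nonnegative operator commutes with $m_n=\int_{n-1}^{n+1}\rho$. It is bounded both by $Cm_n$ and by $C\int_{n-1}^{n+1}|\psi'|^2$. Treating $m_n\le4$ and $m_n>4$ separately gives

$$N_n^2\le C\int_{n-1}^{n+1}|\psi'|^2+C(m_n-2)^2.$$

The sums of $(m_n-2)^2$ and $(\eta*\rho(n)-1)^2$ are controlled by Eq. (8). Replacing $\rho$ by its cell averages costs only $\tilde O(\epsilon^{4/3})$.

Now suppose that $F$ is supported in a slab $|q-a|\le C\sqrt\epsilon$, and let $\Phi=\operatorname{Op}F\,\Psi$. By Eq. (18), $\mu_\Phi$ is concentrated within $\epsilon^{3/4}$ of that support. There $|\langle S_a,\zeta u\rangle|\le C\sqrt\epsilon$, because $|v|\le C\sqrt\epsilon$. Hence

$$\mathcal E(\Phi)+\int R_a\,d\mu_\Phi\le C_1\langle\Phi,H\Phi\rangle+C\epsilon\Lambda\|\Phi\|^2+O(\epsilon^\infty)\|\Psi\|^2.\tag{30}$$

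Let $F^+$ be a slightly wider cutoff, equal to 1 within $\epsilon^{3/4}$ of $\operatorname{supp}F$. Equation (24) and locality give

$$|\langle\Phi,H\Phi\rangle|\le\|\Phi\|\,\|\operatorname{Op}F\,H\Psi\|+\tilde O(\epsilon^{5/4})\|\Phi\|_+\|\operatorname{Op}F^+\Psi\|_++O(\epsilon^\infty)\|\Psi\|_+^2.\tag{31}$$

To prove Eq. (28), split a general $F$ into $\tilde O(\epsilon^{-1/2})$ slab cutoffs $F_i$ of bounded overlap. Then $\sum_i\|\operatorname{Op}F_i\,\Psi\|^2\le C\|\Psi\|^2$. Using Eq. (31) first without the factor $\operatorname{Op}F^+$, we find

$$\sum_i\|\operatorname{Op}F_i\,\Psi\|_+^2\le C\|\Psi\|(\|\Psi\|+\|H\Psi\|),$$

and likewise for $F_i^+$. Now sum Eqs. (30) and (31). By locality, cross terms of $\mathcal E$ between distant slabs are $O(\epsilon^\infty)$. Equation (28) follows.

For Eq. (29) it suffices to treat one slab. Let $\beta(F,\kappa)$ be the norm of $\operatorname{Op}F\,\kappa_y\Pi$ as a map into the energy space. Let $\beta^+$ be the largest such norm for the cutoffs $F,F^+$ and the functions $\kappa,\kappa',\kappa'',r\kappa(r)$. For $\Phi=\operatorname{Op}F\,\kappa_y\Pi\Psi$ with $\|\Psi\|=1$, Eqs. (27) and (31) and locality give, modulo $O(\epsilon^\infty)$,

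$$|\langle\Phi,H\Phi\rangle|\le C\epsilon B^3\|\Phi\|_+\beta^+.$$

If $R\ge c\epsilon B^4$ on the support, the left side of Eq. (30) is at least $c\epsilon B^4\|\Phi\|^2$. If $|y|\ge B^4$, Eq. (26) gives the same lower bound up to $C\epsilon|\langle\Phi,(Y-y)\Phi\rangle|$. By Eq. (22) and locality, that correction is at most $C\epsilon\|\Phi\|\beta^+$.

In both cases we obtain $\beta\le CB^{-1}\beta^++O(\epsilon^\infty)$. Initially $\beta$ is bounded by a power of $1/\epsilon$. Iteration over any fixed number of nested cutoffs proves Eq. (29).

## VIII. The anomalous mode

The amplitude of the anomalous mode must be corrected for the displacement of the gas. We take

$$b=z-\frac y2+i\sqrt2\,\frac v\epsilon.$$

Let $0\le\chi\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put

$$F_0=\chi(|b|/B^2)\,\chi(y/B^4)\,\chi(R/\epsilon B^4).$$

Let $F_1$ be $b$ times the same product with all three scales tripled. At fixed $y$, $F_0$ and $B^{-2}F_1$ are cutoffs. With $\int\kappa^2=1$, define

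$$Z_k=\int\kappa_y\operatorname{Op}(F_k)\,\kappa_y\,dy,\qquad\Theta=\operatorname{Op}\big[\chi(q/9B^4)\,\chi(v/\sqrt\epsilon)\,\chi(R/9\epsilon B^4)\big].$$

The symbol of $\Theta$ equals 1 near the supports of $F_0$ and $F_1$. Let $\Psi$ have norm at most 1 and spectral support in $|H|\le\epsilon B^3/2$. We claim that for $k=0,1$

$$\big\|Z_k\mathsf U_t\Psi-e^{-ikt/\sqrt2}\,\mathsf U_tZ_k\Psi\big\|\le CB^{2k-2}\Big(\frac1\Lambda+\sup_{|t'|\le|t|}\|Y\Theta\mathsf U_{t'}\Psi\|\Big).\tag{32}$$

The same holds for $Z_1^\dagger$ with the opposite frequency.

Put $F=B^{-2k}F_k$, and compute $\frac ih[H,B^{-2k}Z_k]$ between unit vectors in the range of $\Pi$. For the middle factor use Eq. (23). Here $F$ does not depend on $q$, and its $R$-derivative is supported in $R\ge\epsilon B^4$. So $\mathcal R$ is negligible by Eq. (29) and locality. By Eq. (16), the term with $\Gamma$ is $O(\epsilon B^{-4})$.

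For the outer factors use Eq. (27), whose last term is $\tilde O(h)$. Split $J$ into the normally ordered form $j(\psi)$ and

$$\tilde J=\int\sigma'\operatorname{Im}\tilde\psi^\dagger\tilde\psi',\qquad|\langle\Phi',\tilde J\Phi\rangle|\le\frac C\ell\sqrt{\mathcal E(\Phi')\mathcal E(\Phi)}.$$

One side of $\tilde J$ carries $\operatorname{Op}F$, and locality lets us insert $\Theta$ on the other. By Eq. (28), its contribution is $O(\epsilon\Lambda B^3/\ell)=O(\epsilon\Lambda B^{-3})$.

The product of $j(\psi)$ and $\operatorname{Op}F$, in either order, is $\operatorname{Op}(jF)+\tilde O(\epsilon^{3/2})$. This follows from Eq. (19), because the gradient of $v$ is exponentially small where the kernel of $j$ is supported. Integration by parts in $y$ now produces the symbol $j\,\partial_yF$. It cancels $\frac12j\,\partial_zF$, except for a term supported in $|y|\ge B^4$, which is negligible by Eq. (29).

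The remaining symbol is

$$v\,\partial_zF-\frac{\epsilon^2}2q\,\partial_vF=-\frac{ik\epsilon}{\sqrt2}F-\frac{\epsilon^2}4y\,\partial_vF+\tilde O(\epsilon^{3/2}).$$

In the term with $y$, insert $\Theta$ and commute it through $\kappa_y$, using Eq. (22) and the Fourier representation of $\kappa$. On a unit vector $\Psi$ this term is at most $C\epsilon B^{-2}(\Lambda^{-1}+\|Y\Theta\Psi\|)$. Integration in time gives Eq. (32) with $\Pi$ applied on the left.

To remove $\Pi$, let $O=(1-\Pi)Z_k1_{|H|\le\epsilon B^3/2}$. The identity $HO=OH+[H,O]$ and Eqs. (24) and (27) give $\|O\|\le\frac12\|O\|+\tilde O(\epsilon^{1/4})$. This proves Eq. (32).

## IX. The initial state

Normalize the initial orbital by $\|\phi\|^2=hN$. Consider the trial function $T_0\min(\sqrt{\rho_0},\epsilon^{-1/3}\rho_0)$, normalized by a factor $1+O(\epsilon)$. Its classical energy (5) is $O(\epsilon\Lambda)$, the logarithm coming from the edges of the cloud.

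Since $\langle S_0,\phi\rangle=0$, the classical form of Eq. (9) shows that the energy of $\phi$ is also $O(\epsilon\Lambda)$. It also shows that $\phi$ is bounded and that $R(\mathsf A\phi)\le C\epsilon\Lambda$.

The orbital is an eigenfunction of $L_\phi=-\frac12\partial^2+V-1+|\phi|^2$. The energy bound gives $\langle\phi,L_\phi\phi\rangle=O(\epsilon^{-1/2})$, so $\|L_\phi\phi\|\le C$.

The linearized velocity, divided by $\epsilon$, is the one-body operator

$$\mathcal P=\frac3{4\epsilon}\operatorname{Im}\big(\langle S_0T_0,\psi\rangle^\dagger\langle S_0,\psi\rangle\big).$$

In $\Psi_0$ it is a sum of $N$ independent centered terms of size $O(\epsilon)$. It is therefore asymptotically Gaussian, with

$$\langle\mathcal P^2\rangle=\frac h{16\epsilon^2}\int S_0^2+o(1)=\frac h{12\epsilon^2}+o(1).\tag{33}$$

We shall need the states $\Psi_\lambda=e^{i\lambda\mathcal P}\Psi_0$ for bounded $\lambda$. They are condensates whose orbitals $\phi_\lambda$ differ from $\phi$ by $O(\epsilon)$ in the span of $S_0$ and $S_0T_0$. So the bounds on the energy and on $\|L_\phi\phi\|$ persist.

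Decompose $H\Psi_\lambda$ by the number of atoms outside $\phi_\lambda$. The part with no such atom is $O(\epsilon\Lambda)$. The part with one is $O(\sqrt h)$, by the bound on $L_\phi\phi$. The part with two has matrix element with a vector $\Phi$ at most

$$Ch\int|\phi_\lambda|^2|\xi(x,x)|\,dx\le Ch\,\epsilon^{-1/2}\|\xi\|^{1/2}\|\nabla\xi\|^{1/2}\le C\epsilon\|\Phi\|_+.$$

Here $\xi$ is the corresponding two-atom component of $\Phi$, for which $h\|\nabla\xi\|^2\le C\|\Phi\|_+^2$. Thus $\|H\Psi_\lambda\|_-\le C\epsilon\Lambda$. With $\chi_H=\chi(4H/\epsilon B^3)$, the spectral theorem gives

$$\|(1-\chi_H)\Psi_\lambda\|_+\le C\Lambda B^{-3}.\tag{34}$$

The isometry $\mathcal V\Phi=(\mathcal W\kappa_y\Phi)_y$ defines a joint distribution of $(u,y)$. Its $u$-marginal is the Husimi measure of a mixture of the states $e^{ikY}\Phi$, with $k$ distributed on the scale $\Lambda$. For $\Phi=\Psi_\lambda$ these are condensates with orbitals $e^{ihk\sigma}\phi_\lambda$.

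Restricted to the modes $\hat u$, a condensate has one binomially occupied mode and vacuum in the others. So the mean square $H^{-s}$ distance of $u$ from the circle $e^{i\theta}\mathsf A\phi$ is $\tilde O(\epsilon^2)$. Also $\|Y\Psi_\lambda\|=O(\sqrt\epsilon)$. With probability $1-\tilde O(\sqrt\epsilon)$, that distance is below $\epsilon^{3/4}$ and $|y|\le2/\Lambda$.

Up to a negligible error, $\mathcal P$ has the anti-normal symbol $\mathcal P(u)=\operatorname{Im}(\alpha_0^*\langle S_0,\zeta u\rangle)/2\epsilon$. This symbol has bounded moments of every order in these states. At $\mathsf A\phi$ we have $z=v=\mathcal P=0$ by symmetry, and $d(v-\epsilon\mathcal P)=\tilde O(\sqrt\epsilon)$. On the above event, therefore, $b=i\sqrt2\,\mathcal P(u)+o(1)$. It follows that, in norm,

$$Z_0\Psi_\lambda=\Psi_\lambda+O(B^{-4}),\quad Z_1\Psi_\lambda=i\sqrt2\,\mathcal P\Psi_\lambda+o(1),\quad Z_1^\dagger\Psi_\lambda=-i\sqrt2\,\mathcal P\Psi_\lambda+o(1).\tag{35}$$

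## X. Sound waves

Put $\Psi(t)=\mathsf U_t\chi_H\Psi_\lambda$. Equations (26) and (28) give $\|Y\Theta\Psi(t)\|\le C\sqrt\Lambda$. Then Eq. (32) with $k=0$, together with Eqs. (34) and (35), shows that the soliton survives:

$$\|(1-Z_0)\Psi(t)\|\le C\Lambda B^{-2}.\tag{36}$$

By locality and Eq. (22), $\|(1-\Theta)Z_0\|=\tilde O(\sqrt\epsilon)$. So Eq. (36) also holds for $(1-\Theta)\Psi(t)$, and Eq. (24) extends this to the energy norm. With Eqs. (28) and (34) we conclude that

$$\mathcal E(\mathsf U_t\Psi_\lambda)\le C\Lambda^2B^{-4}.\tag{37}$$

For $k=1$ we need $\|Y\Theta\Psi(t)\|\to0$. Energy alone would allow the whole cloud to move by a healing length, so we must use the dynamics of sound.

For an odd function $f$ of $r=\epsilon x$, put $M_f=\int f(\epsilon x)\rho\,dx$. The continuity and momentum equations give, exactly,

$$\frac{d^2M_f}{dt^2}=M_{\rho_0f''-rf'}+\int f''\Big(|\psi'|^2+\frac12:\!(\rho-\rho_0)^2\!:\Big)dx-\frac{\epsilon^2}4M_{f''''}.\tag{38}$$

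On $|r|\le\sqrt2$ let $f$ be the Legendre polynomial of odd degree $m$ in $r/\sqrt2$. These are the usual sound modes [17], with $\rho_0f''-rf'=-\omega_m^2f$ and $\omega_m^2=m(m+1)/2$. Outside, continue $f$ by its edge value plus a smoothly truncated copy of its Taylor terms of orders one to four. The $C^4$ norm of $f$ is at most $Cm^C$. The eigenvalue equation fails by at most $Cm^C(V-1)_+$.

To bound the integral in Eq. (38), use cells of length $\epsilon^{2/3}$ everywhere. By Eq. (7), the integral of $e$ over a cell controls its kinetic part once $C\epsilon^{4/3}\int_I\rho$ is added. These additions total $O(\epsilon^{1/3})$. Freezing $f''$ on each cell costs $O(m^C\epsilon^{2/3})$, and $|f''|\le Cm^C\epsilon\ell$ in $|x|<\ell/2$. Hence

$$\pm\Big(\frac{d^2M_f}{dt^2}+\omega_m^2M_f\Big)\le Cm^C\big[\mathcal E+\epsilon^{1/3}(H+3)\big].$$

In the condensate $\Psi_\lambda$, the means and variances of $M_f$ and $dM_f/dt$ are $O(m^C\epsilon)$. Duhamel's formula, Cauchy-Schwarz for forms and Eq. (37) then give

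$$\|M_f\mathsf U_t\Psi_\lambda\|_-\le Cm^C\Lambda B^{-2}.$$

Moreover $\|[H,M_f]\Phi\|\le Cm^C\epsilon^{5/2}\|\Phi\|_+$, so commuting $M_f$ with $\chi_H$ costs $O(m^C\epsilon^{3/2})$. The last displayed bound therefore holds for $\|M_f\Psi(t)\|$ as well.

Now take $n=\lceil\Lambda^4\rceil$ and

$$f_*(r)\propto\int_0^r(1-r'^2/2)_+^n\,dr',\qquad f_*(\sqrt2)=\tfrac12.$$

This is a combination of the continued Legendre polynomials of degree at most $2n+1$, with coefficients $O(n)$. Thus $\|M_{f_*}\Psi(t)\|\le C\Lambda^CB^{-2}\to0$.

The function $\sigma(x)-f_*(\epsilon x)$ has bounded variation and squared $L^2$ norm $O(1/\epsilon\Lambda^2)$. It is $\tilde O(\epsilon)$ in $|x|<\ell/2$. Using the cells of Eq. (8), we find

$$(Y-M_{f_*})^2\le\frac C{\Lambda^2}\Big(\frac{\mathcal E}\epsilon+H+3\Big).$$

By Eq. (28), its expectation in $\Theta\Psi(t)$ is $O(1/\Lambda)$. Commuting $M_{f_*}$ with $\Theta$ by Eq. (22), we obtain

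$$\|Y\Theta\Psi(t)\|\to0.\tag{39}$$

## XI. Time evolution of the notch

Let $\hat Q=(Z_1+Z_1^\dagger)/2$ and $c_t=\sqrt2\sin(t/\sqrt2)$. Since $\|Z_1\|\le CB^2$, Eq. (34) allows us to drop $\chi_H$. Equations (32), (35) and (39) then give

$$\|\hat Q\,\mathsf U_t\Psi_\lambda-c_t\mathsf U_t\mathcal P\Psi_\lambda\|\to0,\tag{40}$$

uniformly for bounded $t$ and $\lambda$.

It remains to turn this into a distribution of positions. Put $Q=\operatorname{Re}F_1$ and $\Phi=\mathsf U_t\Psi_\lambda$. By Eq. (36), $(u,y)$ lies in the support of $F_0$ with probability tending to 1. The function $h|\nabla_uQ|^2$ is bounded everywhere and is $o(1)$ on that support. So Eq. (18) lets us replace $Q\mathcal W$ by $\mathcal W\operatorname{Op}Q$ on the vectors $\kappa_y\Phi$, with a vanishing error in $L^2(dy)$.

Next, $\kappa_y\kappa_{y'}=0$ unless $|y-y'|\le2/\Lambda$, the derivative $\partial_yQ$ is bounded, and $\|[\kappa_y,\operatorname{Op}Q]\|=\tilde O(\sqrt\epsilon)$. Together these facts give $\|Q\mathcal V\Phi-\mathcal V\hat Q\Phi\|\to0$. With Eq. (40),

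$$\frac d{dk}\Big(e^{-ikQ}\,\mathcal V\,\mathsf U_t\Psi_{kc_t}\Big)\to0$$

in norm, uniformly for bounded $k$. Integrating in $k$, we find the characteristic function of $Q$ in the state $\mathsf U_t\Psi_0$:

$$\mathbb E\,e^{ikQ}=\langle\Psi_0,e^{ikc_t\mathcal P}\Psi_0\rangle+o(1)=e^{-k^2\Sigma^2(t)/2}+o(1).\tag{41}$$

The last step uses Eqs. (33) and (4), which give $c_t^2h/12\epsilon^2=\Sigma^2(t)$.

By Eqs. (36) and (39), $y\to0$ in probability. Hence $q-Q\to0$ and $u-e^{i\theta}\mathsf AT_Q\to0$ in probability. For a fixed $f\in C_c^\infty$, the operator $\langle f,\psi\rangle$ commutes with $Y$ once $\ell$ is large. Its fourth moment is bounded by Section III. Therefore

$$\|\langle f,\psi\rangle\,\mathsf U_t\Psi_0\|^2-\mathbb E\,|\langle f,T_{Q_t}\rangle|^2\to0.$$

Polarization gives Eq. (2) in the sense of distributions. The kinetic energy bound makes the density matrices locally equicontinuous, so the convergence is locally uniform. This proves the theorem.

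## XII. Discussion and Conclusion

It is instructive to compare with Ref. [3]. For small $\Sigma$, the incoherent part of the limiting density in Eq. (2) is $\Sigma^2S_0^2$. This corresponds to

$$\frac{4\Sigma^2}{3h}=\frac29\,\mu^2\sin^2\frac t{\sqrt2}$$

depleted atoms, which scales as $g^{4/3}$. The minimal depletion state gives a number proportional to $g$, and in our limit it would predict no greying at all. The reason is that its velocity fluctuations are smaller than those of the perfect condensate, Eq. (33).

For arbitrary $\Sigma$, the relative density at the trap center tends to $\mathbb E\tanh^2Q_t$. Its maximum is as close to 1 as we like when $g^2/N$ is a large constant. Nevertheless it returns to zero at every multiple of $t=\sqrt2\pi$. In this limit, interactions between quasiparticles do not destroy the revivals.

The parameters used in Ref. [3] are $g=7500$, $N=1.5\cdot10^5$ and $\omega_x=2\pi\cdot14\,\mathrm s^{-1}$. For them Eq. (3) gives a spread of one healing length after about 3 ms, a maximal spread of 5.8 healing lengths, and a first revival near 50 ms. These numbers are only indicative. The theorem is a limit statement for bounded times and supplies no useful error bar at finite $N$. It also assumes a strictly one dimensional gas and a perfect initial condensate.

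In conclusion, we have derived the greying of a trapped dark soliton from the many-body Schrödinger equation, including the stage beyond the Bogoliubov theory. The notch fills because a black soliton oscillates with a Gaussian random initial velocity. All these oscillations have the same period, so the notch empties again twice in each period.
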